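\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pol}{\mathcal{A}}
\newcommand{\polmax}[1]{\mathcal{A}(\max\{#1\})}

\title{The Secretary Problem with a Stochastic Precursor:\\ A Short Proof of Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A signal that never arrives after the best item helps in the secretary problem, even if it has no content. Eberle and Lindermayr determined the optimal random-order policy for $\alpha$-power distributed signal times by deriving and solving a Bellman recursion. We give a short, self-contained proof of their theorem without dynamic programming. A single conditioning step writes the success probability of an arbitrary policy as a weighted sum of $n$ probabilities, with explicit weights that do not depend on the policy. A threshold policy collects exactly the nonnegative weights and is therefore optimal. The limiting threshold and the limiting success probability are the zero and an integral of one elementary function.
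\end{abstract}

\section{Introduction}

In the secretary problem, $n$ items arrive in uniformly random order, and a policy that sees only their relative ranks tries to stop at the best one. The optimal success probability tends to $\frac1e$~\cite{Lindley,Dynkin,GM,Ferguson}. Eberle and Lindermayr~\cite{EL} recently added a \emph{stochastic precursor}: a signal that rings at a random time no later than the best item. Their main theorem identifies the optimal random-order policy for a one-parameter family of signal distributions. This policy waits for the signal and for a deterministic cutoff, and then takes the first item that beats all earlier ones.

Their proof, the only one we are aware of, has several stages. It computes the posterior position of the best item and the law of the next record, derives a Bellman recursion, and verifies a solution in each of two parameter regimes. It then evaluates threshold policies by a separate calculation and takes the limit of a double sum. This leads to the question we address: \emph{Can the optimal policy and its value be read off from one formula?}

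We show that they can. Our proof has two ingredients:
\begin{itemize}
\item \textbf{A linear identity} for the success probability of every policy, deterministic or randomized. It replaces the posterior calculations, the Bellman recursion, its verification, and the separate evaluation of threshold policies.
\item \textbf{Two elementary facts about the weights} in this identity: they change sign at most once, and the $t$-th weight is within $\frac1t$ of an explicit function of $\frac tn$.
\end{itemize}

\subsection{Our results in more detail}\label{sec:overview}

We use the model of~\cite{EL}. The items arrive at the times in $[n]=\{1,\dots,n\}$, and $I$ is the arrival time of the best one. Fix $\alpha>0$. Given the arrival order, the \emph{$\alpha$-power signal} $S\in[I]$ has a law that depends only on $I$, namely
\[
  \pr[S\le s\mid I=i]=\Bigl(\frac si\Bigr)^{\alpha}\qquad\text{for } s\in[i].
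\]
When it decides on item $t$, a policy knows the relative order of the first $t$ items, and it knows $S$ if $S\le t$. It may also know $n$ and $\alpha$ and use independent randomness. We write $\tau$ for the time at which it stops, with $\tau=\infty$ if it accepts nothing. It \emph{succeeds} if $\tau=I$, and $\opt_n(\alpha)$ is the largest possible success probability.

A \emph{record} is an item that is better than all its predecessors. The policy $\pol(k)$ takes the first record at a time $t\ge k$, if there is one.

\paragraph{Optimal policy (Section~\ref{sec:optimal}).}
We prove the random-order theorem of~\cite[Section~2.2]{EL} in full, for all $\alpha>0$ and with exact optimality for every $n$ (Theorem~\ref{thm:main}). The proof uses no outside results. It shows that
\[
  \opt_n(\alpha)=\frac1n\sum_{t=1}^n\max\{w_t,0\},
  \qquad\text{where}\qquad
  w_t:=1-\sum_{u=t+1}^n\frac1{u-1}\Bigl(\frac tu\Bigr)^{\alpha}.
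\]

\paragraph{Robustness (Section~\ref{sec:robust}).}
Each weight $w_t$ is nondecreasing in $\alpha$. This gives the robustness theorem of~\cite[Section~3]{EL} in a few more lines, together with a version for finite $n$ (Theorem~\ref{thm:robust}).

\subsection{Further related work}

The model and the optimal policy are due to Eberle and Lindermayr~\cite{EL}. Our weights are a rescaling of their one-step comparison quantity $G_t$, namely $w_t=t^{\alpha-1}G_t$, and our recurrence~\eqref{eq:recurrence} is a rearrangement of their formula for the increments of $G_t/t$. They use the sign of $G_t$ to solve the Bellman recursion. Our contribution is to show directly that the $w_t$ are the coefficients in the success probability of every policy.

Conditioning on the best of the items before time $I$ is the standard way to evaluate a threshold policy~\cite{GM,Ferguson}, and it is used for that purpose in~\cite{EL}. We apply it to arbitrary policies. The idea of bounding all policies through linear constraints comes from the \emph{linear programming approach} of Buchbinder, Jain, and Singh~\cite{BJS}. Without a signal, our $a_t$ below is the left-hand side of their $t$-th constraint, and the numbers $\max\{w_t,0\}/n$ form an optimal dual solution. Lemma~\ref{lem:identity} can thus be read as a duality calculation for the precursor model, although no linear program is needed to prove it. See~\cite{KM} for the relation between their program and dynamic programming.

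After conditioning on the signal time, one could also view the problem as a \emph{last-success problem} with payoff $i^{-\alpha}$ at time $i$, and apply Grau Ribas's weighted version~\cite{Grau} of Bruss's odds theorem~\cite{Bruss}. That version is itself proved by dynamic programming. One would still have to check its monotonicity hypothesis and average over the signal time.

\section{Random-order model: optimal policies}\label{sec:optimal}

The best item is a record and arrives at a time $I\ge S$, so accepting a non-record, or accepting before the signal, always fails. Replacing such an acceptance by $\tau=\infty$ does not change the success probability. Hence, from now on, \emph{all policies accept only records, and only at times $t\ge S$}. To such a policy we associate the numbers
\[
  a_t:=\pr[\tau\le t\mid I=t]\in[0,1],\qquad t\in[n].
\]
Note that $a_t$ counts both stopping at the best item and stopping too early.

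\subsection{Warm-up: two items}

Let $n=2$. If $I=1$, the policy succeeds with probability $a_1$. If $I=2$, the signal rings at time~$1$ with probability $2^{-\alpha}$, and in that case the policy sees at time~$1$ just what it would see if $I=1$. So it stops too early with probability $2^{-\alpha}a_1$ and succeeds with probability $a_2-2^{-\alpha}a_1$. Its overall success probability is
\[
  \tfrac12\bigl((1-2^{-\alpha})\,a_1+a_2\bigr).
\]
Both coefficients are positive, and $\pol(S)$ has $a_1=a_2=1$, so $\pol(S)$ is optimal. For general $n$, we make the same comparison at the last record before the best item.

\subsection{A linear identity and optimal policies}

\begin{lemma}[Linear identity]\label{lem:identity}
Every policy satisfies $\displaystyle \pr[\tau=I]=\frac1n\sum_{t=1}^n w_t\,a_t$.
\end{lemma}

\begin{proof}
Condition on $I=u\ge2$, and let $J$ be the arrival time of the best of the first $u-1$ items. Then $J$ is uniform on $[u-1]$. No record lies strictly between $J$ and $u$, so $\tau<u$ if and only if $\tau\le J$. We claim that, for $t<u$,
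\begin{equation}\label{eq:compare}
  \pr[\tau\le t\mid I=u,\,J=t]=\Bigl(\frac tu\Bigr)^{\alpha}a_t .
\end{equation}
Stopping by time $t$ requires $S\le t$, which has conditional probability $(t/u)^\alpha$. Now compare the conditions $\{I=u,\,J=t,\,S\le t\}$ and $\{I=t\}$. Under either one,
\begin{itemize}[nosep]
\item item $t$ is a record;
\item the first $t-1$ items are in uniformly random relative order, since permuting them does not affect the condition;
\item independently of this order, $S\le s$ has probability $(s/t)^\alpha$ for every $s\in[t]$.
\end{itemize}
The observations up to time $t$ therefore have the same law under both conditions, and the policy stops by time $t$ with the same probability $a_t$. This proves~\eqref{eq:compare}.

Averaging~\eqref{eq:compare} over $J$ gives $\pr[\tau<u\mid I=u]$, and subtracting this from $a_u$ yields
\[
  \pr[\tau=u\mid I=u]=a_u-\sum_{t=1}^{u-1}\frac1{u-1}\Bigl(\frac tu\Bigr)^{\alpha}a_t .
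\]
This also holds for $u=1$, where the sum is empty. Now average over $u\in[n]$. The coefficient of $a_t$ is $w_t/n$.
\end{proof}

The identity tells us what to aim for: $a_t=1$ where $w_t>0$, and $a_t=0$ where $w_t<0$. For $k\in[n]$, the policy $\polmax{S,k}$ has $a_t=0$ for $t<k$. It has $a_t=1$ for $t\ge k$, because if $I=t\ge k$, then item $t$ is a record and $t\ge\max\{S,k\}$. Its success probability is thus\footnote{In particular, $p_{n,\alpha}(1)=p_{n,\alpha}(2)+w_1/n$. The threshold lemma in~\cite[Appendix~A]{EL} states this with $1/n$ in place of $w_1/n$, but the proof of the main theorem there uses the correct value.}
\begin{equation}\label{eq:threshold}
  p_{n,\alpha}(k)=\frac1n\sum_{t=k}^n w_t .
\end{equation}
It remains to understand the weights. Since $w_n=1$, we can define
\[
  k_n:=\min\{t\in[n]:w_t\ge0\},
  \qquad\text{and we set}\qquad
  \varphi_\alpha(x):=1-\frac{1-x^\alpha}{\alpha}\quad\text{for }x\in[0,1].
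\]

\begin{lemma}[Weights]\label{lem:weights}
For all $\alpha>0$ and $t\in[n]$, the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item We have $w_t\ge0$ if and only if $t\ge k_n$. If $\alpha\ge1$, then $k_n=1$.
\item We have $|w_t-\varphi_\alpha(t/n)|\le 1/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t<n$ and $\rho=\frac t{t+1}$. Splitting off the term $u=t+1$ in the definition of $w_t$ gives $1-w_t=\rho^\alpha\bigl(\frac1t+1-w_{t+1}\bigr)$. Since $\frac1t+1=\frac1\rho$, this reads
\begin{equation}\label{eq:recurrence}
  w_t=\bigl(1-\rho^{\alpha-1}\bigr)+\rho^\alpha w_{t+1}.
\end{equation}
For $\alpha\ge1$ the bracket is nonnegative, so $w_n=1$ makes all weights positive. For $\alpha<1$ the bracket is negative, so $w_{t+1}<0$ implies $w_t<0$.

(ii) We have
\[
  w_t-\varphi_\alpha(t/n)
  =t^\alpha\sum_{u=t+1}^n\biggl(\int_{u-1}^u x^{-\alpha-1}\,dx-\frac1{(u-1)u^\alpha}\biggr).
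\]
Both terms in the bracket lie between $u^{-\alpha-1}$ and $(u-1)^{-\alpha-1}$. The lengths of these intervals telescope to at most $t^{-\alpha-1}$.
\end{proof}

The function $\varphi_\alpha$ is negative on $(0,\beta^\star(\alpha))$ and positive on $(\beta^\star(\alpha),1]$, where
\[
  \beta^\star(\alpha):=(1-\alpha)^{1/\alpha}\quad\text{for }\alpha<1,
  \qquad
  \beta^\star(\alpha):=0\quad\text{for }\alpha\ge1 .
\]
The theorem now follows.

\begin{theorem}[Eberle and Lindermayr~\cite{EL}]\label{thm:main}
For every $n$ and every $\alpha>0$, the policy $\polmax{S,k_n}$ is optimal. If $\alpha\ge1$, it coincides with $\pol(S)$. If $0<\alpha<1$, then $k_n/n\to(1-\alpha)^{1/\alpha}$. Moreover,
\[
  \lim_{n\to\infty}\opt_n(\alpha)=\opt(\alpha):=
  \begin{cases}
    \dfrac{\alpha+(1-\alpha)^{1+1/\alpha}}{\alpha+1}, & 0<\alpha<1,\\[2ex]
    \dfrac{\alpha}{\alpha+1}, & \alpha\ge1 .
  \end{cases}
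\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:identity} and $0\le a_t\le1$, no policy succeeds with probability above $\frac1n\sum_t\max\{w_t,0\}$. By~\eqref{eq:threshold} and Lemma~\ref{lem:weights}(i), the policy $\polmax{S,k_n}$ attains this bound, and it is $\pol(S)$ when $\alpha\ge1$.

For fixed $x\in(0,1)$, Lemma~\ref{lem:weights}(ii) gives $w_{\lceil xn\rceil}\to\varphi_\alpha(x)$. So for large $n$ we have $\lceil xn\rceil<k_n$ if $x<\beta^\star(\alpha)$, and $\lceil xn\rceil\ge k_n$ if $x>\beta^\star(\alpha)$. Hence $k_n/n\to\beta^\star(\alpha)$.

Finally, replacing each $w_t$ in~\eqref{eq:threshold} by $\varphi_\alpha(t/n)$ changes the value by at most $\frac1n\sum_{t=1}^n\frac1t=o(1)$ and leaves a Riemann sum. Thus, whenever $k/n\to\beta\in[0,1]$,
\begin{equation}\label{eq:limit}
  p_{n,\alpha}(k)\;\longrightarrow\;
  f(\alpha,\beta):=\int_\beta^1\varphi_\alpha(x)\,dx
  =\frac{\alpha}{\alpha+1}+\frac{1-\alpha}{\alpha}\,\beta-\frac{\beta^{\alpha+1}}{\alpha(\alpha+1)} .
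\end{equation}
Take $k=k_n$ and $\beta=\beta^\star(\alpha)$. For $\alpha\ge1$ we have $\beta=0$, and the limit is $\frac\alpha{\alpha+1}$. For $\alpha<1$ we have $\beta^\alpha=1-\alpha$, and the limit is $\frac{\alpha+(1-\alpha)\beta}{\alpha+1}$.
\end{proof}

As an example, for a uniform signal ($\alpha=1$) the recurrence~\eqref{eq:recurrence} gives $w_t=t/n$, and hence $\opt_n(1)=\frac{n+1}{2n}$.

\section{Random-order model: robustness}\label{sec:robust}

Suppose that the threshold is tuned to an estimate $\hat\alpha$ of the true parameter $\alpha$. Formula~\eqref{eq:threshold} holds for every threshold, so it covers this case too. Write $k_n(\hat\alpha)$ for the threshold $k_n$ computed with $\hat\alpha$. Part~(i) below is the robustness theorem of~\cite{EL}, and part~(ii) is its counterpart for finite $n$. The short proof is in Appendix~\ref{app:robust}.

\begin{theorem}[Robustness]\label{thm:robust}
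Let $\hat\alpha>0$, and let the signal have parameter $\alpha>0$.
\begin{enumerate}[label=(\roman*),nosep]
\item The success probability of $\polmax{S,\lceil\beta^\star(\hat\alpha)n\rceil}$ tends to $f(\alpha,\beta^\star(\hat\alpha))$. If $\hat\alpha\le\alpha$, this limit is at least $\opt(\hat\alpha)$, and $\opt(\hat\alpha)>\frac1e$.
\item If $\hat\alpha\le\alpha$, then for every $n$ the policy $\polmax{S,k_n(\hat\alpha)}$ succeeds with probability at least $\opt_n(\hat\alpha)$.
\end{enumerate}
\end{theorem}

\section{Discussion and limitations}

The proof of Lemma~\ref{lem:identity} rests on one property of the signal: conditioned on having rung by time $t$, its law is the same for every position $I\ge t$ of the best item. For signal families without this property, the comparison~\eqref{eq:compare} can fail, and we make no claim about them or about corrupted signals. We also do not revisit the adversarial-order results of~\cite{EL}, which are independent of the theorem proved here.

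\appendix

\section{Omitted proof from Section~\ref{sec:robust}}\label{app:robust}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
The limit in (i) is~\eqref{eq:limit}. Here a threshold of $0$ is the same as a threshold of $1$, because $S\ge1$.

For $t<u$, the quantity $(t/u)^\alpha$ decreases in $\alpha$, so every $w_t$ is nondecreasing in $\alpha$. By~\eqref{eq:threshold}, we get $p_{n,\alpha}(k)\ge p_{n,\hat\alpha}(k)$ for all $k\in[n]$ whenever $\hat\alpha\le\alpha$. Taking $k=k_n(\hat\alpha)$ proves (ii). Letting $n\to\infty$ in (ii) and using~\eqref{eq:limit} gives $f(\alpha,\beta^\star(\hat\alpha))\ge\opt(\hat\alpha)$.

For $x\in(0,1)$ we have $\varphi_{\hat\alpha}(x)=1-\int_x^1z^{\hat\alpha-1}\,dz>1+\ln x$. Therefore
\[
  \opt(\hat\alpha)=\int_0^1\max\{\varphi_{\hat\alpha}(x),0\}\,dx
  >\int_{1/e}^1(1+\ln x)\,dx=\frac1e .\qedhere
\]
\end{proof}

\end{document}
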